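\documentclass[12pt]{article}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[most]{tcolorbox}
\newtcbtheorem{boxprob}{Problem}{}{problem}
\usepackage{braket}
\usepackage[ruled]{algorithm2e}
\usepackage{enumerate}
\usepackage[title]{appendix}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\ind}{\mathbf{1}}

\title{Optimal exact quantum algorithms for element distinctness with many collisions and for promised $k$-distinctness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Element distinctness asks whether two of $N$ given items are equal. Li and Li solved it with certainty using $O(N^{2/3})$ quantum queries, under the promise that there is at most one colliding pair. We extend their theorem in two directions, with a tight bound in each. First, if up to $t$ colliding pairs are allowed, the exact quantum query complexity is $\Theta(N^{2/3}t^{1/3})$ for all $1\le t\le N/2$, and our algorithm finds every pair. Second, for every fixed $k$, the $k$-distinctness problem with at most one $k$-collision has exact quantum query complexity $\Theta(N^{3/4-1/(4(2^k-1))})$, however many smaller collisions are present. The latter bound equals the bounded-error complexity, so certainty costs only a constant factor. Technically, we write the error of an approximate algorithm as an amplitude of a second circuit and subtract it coherently. For $k$-distinctness, the second circuit calls the exact algorithm itself on a small part of the input.
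\end{abstract}

\section{Introduction}
Let $x=(x_1,\ldots,x_N)\in[M]^N$, with $M\ge N$, be a string that can be read only through an oracle $O_x$. A \emph{$k$-collision} is a set of $k$ indices on which $x$ takes a single value, and a $2$-collision is called a \emph{colliding pair}. The $k$-distinctness problem asks whether $x$ has a $k$-collision. The case $k=2$ is element distinctness.

With bounded error, the quantum query complexity of these problems is known. It is $\Theta(N^{2/3})$ for $k=2$ \cite{Amb,AS}. For fixed $k$, Belovs \cite{Bel12} lowered the $O(N^{k/(k+1)})$ bound of Ambainis \cite{Amb} to $O(N^{\alpha_k})$, where
\begin{equation}
\alpha_k=\frac34-\frac1{4(2^k-1)},
\end{equation}
and a matching lower bound was proved in 2026 \cite{Bel26,AKV}.

An \emph{exact} algorithm must give the right answer with probability $1$, and its cost is its worst-case number of queries. Without a promise, exact algorithms for element distinctness need $\Omega(N)$ queries. Li and Li \cite{LL} showed that $\Theta(N^{2/3})$ queries are necessary and sufficient if $x$ has at most one colliding pair. This leaves two questions. How does the cost grow as more collisions are allowed? And can the optimal bound for $k\ge3$ also be reached without error? We formalize them as follows. Write
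\[
Z(x)=\{i\in[N]: x_i=x_j\text{ for some }j\ne i\}.
\]

\begin{boxprob}{element distinctness with at most $2t$ colliding indices}{many}
\textbf{input:} the oracle $O_x$ and an integer $t$ with $1\le t\le N/2$.

\textbf{promise:} $|Z(x)|\le 2t$. (This holds if $x$ has at most $t$ colliding pairs.)

\textbf{output:} all colliding pairs of $x$, or ``all distinct''.
\end{boxprob}

\begin{boxprob}{$k$-distinctness with at most one $k$-collision}{kdist}
\textbf{input:} the oracle $O_x$.

\textbf{promise:} $x$ has at most one $k$-collision. Smaller collisions are unrestricted.

\textbf{output:} the $k$-collision, or ``none''.
\end{boxprob}

The problem solved in \cite{LL} is the case $t=1$ of Problem~\ref{problem:many}, and also the case $k=2$ of Problem~\ref{problem:kdist}. We settle both problems up to constant factors.

\begin{theorem}\label{thm:many}
There is an exact quantum algorithm for Problem~\ref{problem:many} with $O(N^{2/3}t^{1/3})$ queries. Conversely, $\Omega(N^{2/3}t^{1/3})$ queries are needed even to decide exactly whether a colliding pair exists, and even if $x$ is promised to have at most $t$ colliding pairs, all disjoint.
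\end{theorem}

\begin{theorem}\label{thm:kdist}
For every fixed $k\ge2$, the exact quantum query complexity of Problem~\ref{problem:kdist} is $\Theta(N^{\alpha_k})$.
\end{theorem}

For example, a unique $3$-collision can be found with certainty using $O(N^{5/7})$ queries. The main steps of the proofs are the following.
\begin{enumerate}
\item We work with amplitudes of query circuits, which can be added and multiplied (Section~\ref{sec:tools}). An exact algorithm follows once some amplitude equals the answer divided by a known constant. The task is therefore to find a circuit for the \emph{error} of an approximate algorithm, with a small enough normalization.

\item For Problem~\ref{problem:many}, each index gets its own qubit, and we run Grover's rotation on all these qubits at once. The indices in $Z(x)$ evolve independently, so the number and the shape of the collisions do not matter. The only error comes from truncating the initial state. It is exponentially small and depends only on $Z(x)$, so M\"obius inversion removes it (Sections~\ref{sec:alg1} and~\ref{sec:an1}).

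\item For Problem~\ref{problem:kdist}, the error depends on all the smaller collisions, and we proceed in three stages.
\begin{enumerate}[(i)]
\item We prepare tables of partial collisions in such a way that a fixed linear map tests, with no error, whether a given partial collision occurs in $x$ (Section~\ref{sec:extract}).
\item From the tables we build a quantum walk with an amplitude $b(x)$ that is $0$ if there is no $k$-collision. If there is one, then $1-b(x)$ has a circuit with small normalization \emph{provided that the collision is known} (Section~\ref{sec:error}).
\item We supply the collision by running the exact algorithm recursively on a small constant fraction of the indices. The small normalization pays for the chance of missing it (Section~\ref{sec:rec}).
\end{enumerate}
\end{enumerate}

The promise of Problem~\ref{problem:kdist} goes back to Ambainis \cite{Amb}, and Portugal \cite{Por} tuned Ambainis' walk so that its success probability tends to $1$. The method of \cite{LL} reduces that walk to a subspace of constant dimension and then matches phases. It was later applied to triangle finding \cite{LLtri}. We do not use it, since in our problems the collision pattern has many unknown parameters. We know of no earlier tight bound for Problem~\ref{problem:many} with general $t$, and of no earlier exact algorithm for Problem~\ref{problem:kdist} that beats $N^{k/(k+1)}$ for $k\ge3$. Algorithms that report many collisions but may fail appear in \cite{BLSS,ACG}. The bound in Theorem~\ref{thm:many} has the same form as the approximate degree of element distinctness with error $2^{-t}$ \cite{ST}.

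Several ingredients are borrowed. The tables and their sizes follow earlier work on $k$-distinctness \cite{BL,Bel12,JZ} and on multicollisions \cite{HSTX}. Our colouring argument serves the same purpose as the inclusion--exclusion that handles ``faults'' in \cite{Bel12}. The walk is the standard product of two reflections associated with a dual adversary solution \cite{Rei}, and its telescoping analysis is in the spirit of \cite{BJY}. Repairing an approximate circuit by adding a correction term and then amplifying exactly has been used recently in other settings \cite{Cao,CKMPS}.

The two lower bounds are proved in Section~\ref{sec:lower}. The first is a short reduction to the XOR lemma of Lee and Roland \cite{LR}, and the second is taken from \cite{AKV}. As in \cite{LL}, we count only queries, and gates that do not depend on $x$ are arbitrary and free.

\section{Description of the algorithms}

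\subsection{Encodings and exact search}\label{sec:tools}
Values in $[M]$ are written as nonzero bit strings, and $O_x\ket i\ket b=\ket i\ket{b\oplus x_i}$. Queries may be controlled. We write $\ind[\cdot]$ for the indicator of a condition.

Let $F(x)$ be a matrix, vector or scalar defined for all $x$ in a set $D$. A \emph{$(q,\lambda)$-encoding of $F$ on $D$} is a unitary circuit $U_x$ with at most $q$ queries, together with isometries $\iota,\iota'$ independent of $x$, such that
\[
\iota'^\dagger U_x\,\iota=F(x)/\lambda\qquad\text{for all }x\in D.
\]
This is an exact block-encoding, and we call $\lambda$ its normalization. Parts (i)--(iii) of the next lemma are the usual rules for block-encodings \cite{GSLW}. Part (iv) is amplitude amplification with a known success probability \cite[Theorem 4]{BHMT}.

\begin{lemma}\label{lem:calc}
Suppose that each $F_i$ has a $(q_i,\lambda_i)$-encoding.
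\begin{enumerate}[(i)]
\item A matrix $A\neq0$ independent of $x$ has a $(0,\|A\|)$-encoding. The normalization of an encoding can be increased freely, and $F_i^\dagger$ has a $(q_i,\lambda_i)$-encoding.
\item $F_1F_2$ and $F_1\otimes F_2$ have $(q_1+q_2,\lambda_1\lambda_2)$-encodings.
\item $\sum_iF_i$ has a $(\max_i q_i,\sum_i\lambda_i)$-encoding. The block-diagonal matrix with blocks $F_i$ has a $(\max_iq_i,\max_i\lambda_i)$-encoding.
\item Let $F(x)$ be a vector of norm $0$ or $1$ with a $(q,\lambda)$-encoding, $\lambda\ge1$. Then $O(q\lambda)$ queries suffice to determine the norm with certainty and, if it is $1$, to produce the state $F(x)$.
\end{enumerate}
\end{lemma}

\begin{lemma}[\cite{GW}]\label{lem:all}
If $f\in\{0,1\}^N$ has at most $s$ ones, where $1\le s\le N$, then all of them can be listed with certainty using $O(\sqrt{Ns})$ queries to $f$.
\end{lemma}

Indeed, for $j=s,s-1,\ldots,1$ one runs the exact search tuned to $j$ solutions, checks the result, and removes it if it is a solution. At most $j$ solutions remain before run $j$. The output is deterministic, so the procedure can be used coherently and its workspace uncomputed.

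\subsection{Rotating all colliding indices in parallel}\label{sec:alg1}
The parameters $\tau,\theta,r$ used here are set in Section~\ref{sec:par}. Write $Z=Z(x)$. The register consists of $N$ cells. For $S\subseteq[N]$, let $\ket S$ be the state in which cell $i$ holds $x_i$ if $i\in S$, and holds $0$ otherwise. These states span a copy of $(\mathbb C^2)^{\otimes N}$, where $\ket1$ in cell $i$ stands for $\ket{x_i}$. All our operations on the cells preserve this space. Put
\[
\ket s=\cos\theta\ket0+\sin\theta\ket1,\qquad \ket{s^\perp}=-\sin\theta\ket0+\cos\theta\ket1,\qquad \ket\Psi=\ket s^{\otimes N}.
\]
Let $\ket{\Psi_r}$ be the projection of $\ket\Psi$ onto the sets with $|S|\le r$. It has an $(r,1)$-encoding: prepare $S$ with the required amplitudes, fill its cells, and erase $S$, which is now the set of nonempty cells.

The \emph{readout} and \emph{marking} operators are
\[
Y\ket S=\ket S\ket{S\cap Z},\qquad R_Z\ket S=(-1)^{|S\cap Z|}\ket S.
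\]
To implement them, use Lemma~\ref{lem:all} to list the indices $j\notin S$ whose value is stored in some cell, and read their values. These indices lie in $Z$, so there are at most $2t$ of them. Together with the cells they determine $S\cap Z$. Hence $Y$ and $R_Z$ are implemented exactly with $O(\sqrt{Nt})$ queries.

For the \emph{diffusion} operator, label the basis $\{\ket s,\ket{s^\perp}\}^{\otimes N}$ by strings $f\in\{0,1\}^N$, with $f_i=1$ for $\ket{s^\perp}$. A coherent query to $f_i$ costs two queries to $x$: read $x_i$, flip the answer qubit if cell $i$ is in the state $-\sin\theta\ket0+\cos\theta\ket{x_i}$, and erase $x_i$. Run Lemma~\ref{lem:all} on $f$ with bound $2t$, apply a sign $-1$ if the list has odd length, and run the procedure backwards. Let $R_s$ be the block of this circuit in which the ancillas begin and end in the zero state. Then $R_s$ has an $(O(\sqrt{Nt}),1)$-encoding. It is diagonal in the $f$-basis, its entries do not depend on $x$, and its entry at $f$ is $(-1)^{|f|}$ whenever $|f|\le2t$.

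With $\Omega_Z=(R_sR_Z)^\tau$, define the vector
\begin{equation}\label{eq:Phi}
\Phi(Z)=\big(\bra{\Psi_r}\Omega_Z^\dagger\otimes I\big)\,Y\,\Omega_Z\ket{\Psi_r}.
\end{equation}
It lies in the output register of $Y$, whose basis is indexed by subsets of $[N]$. The right-hand side depends on $x$ only through $Z$. Read in $(\mathbb C^2)^{\otimes N}$, it makes sense for every set $Z$ of size at most $2t$. We may therefore define fixed vectors $E_Q$, for $|Q|\le 2t$, and a correction term $E(x)$:
\begin{equation}\label{eq:E}
E_Q=\sum_{Q'\subseteq Q}(-1)^{|Q\setminus Q'|}\big(\ket{Q'}-\Phi(Q')\big),\qquad
E(x)=\sum_{|Q|\le2t}\ind[Q\subseteq Z(x)]\,E_Q.
\end{equation}

\begin{algorithm}[htb]
\caption{Exact quantum algorithm for Problem~\ref{problem:many}}\label{alg:one}
\KwIn{the oracle $O_x$ and the bound $t$.}
\KwOut{all colliding pairs, or ``all distinct''.}
\begin{enumerate}[1.]
\item Form encodings of $\Phi(Z(x))$ and $E(x)$ from Eqs.~\eqref{eq:Phi} and \eqref{eq:E},\\ each with normalization $1$.
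\item Add them, apply Lemma~\ref{lem:calc}(iv), and measure to obtain $Z(x)$.
\item Query the indices in $Z(x)$ and report the colliding pairs, if any.
\end{enumerate}
\end{algorithm}

\subsection{A quantum walk built from tables of partial collisions}\label{sec:alg2}
Fix $k\ge2$. Let $D_N$ be the set of strings of length $N$ that satisfy the promise of Problem~\ref{problem:kdist}, and let $C(x)\in\{0,1\}$ be the number of $k$-collisions. No value occurs more than $k$ times in a string of $D_N$, and the promise passes to substrings. The parameters $r_i,m_i,d,\delta,N_0$ are set in Section~\ref{sec:par}.

\paragraph{Colourings.}
Choose $h\in[k+1]$ uniformly and put $p_h=h/(k(k+1))$. Then choose $\chi:[N]\to\{0,2,3,\ldots,k\}$ by giving each index, independently, each of the colours $2,\ldots,k$ with probability $p_h$, and colour $0$ otherwise. Let
\[
\ket\xi=\sum_{h,\chi}\sqrt{\Pr(h,\chi)}\ket{h,\chi}.
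\]

\paragraph{Tables.}
A \emph{table of height $\ell$}, where $1\le\ell\le k-1$, has one colouring register for each value $z\in[M]$. This register is prepared in $\ket\xi$, and its colouring is denoted by $\chi_z$. The table also has $\ell$ lists, called \emph{levels}, whose entries are pairs (index, value). Every entry of level $1$ is prepared in the state $N^{-1/2}\sum_{c\in[N]}\ket{c,x_c}$.

For $i\ge2$, an index $c\in[N]$ is \emph{marked at level $i$} if $x_c$ is the value of some entry of level $i-1$ and $\chi_{x_c}(c)=i$. This can be tested with two queries. There is also a \emph{dummy index} $0$, with a special value $x_0=*\notin[M]$. Each entry of level $i$ is prepared by $m_i$ Grover iterations on $\{0\}\cup[N]$, after which we record the value $x_c$ if the index $c$ is marked, and the symbol $\bot$ if not. If the marked set $\mathcal M$ has size $\mu$, the entry is in the state
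\begin{equation}\label{eq:entry}
a_iG_i(\mu)\sum_{c\in\mathcal M}\ket{c,x_c}+H_i(\mu)\sum_{c\notin\mathcal M}\ket{c,\bot},
\end{equation}
where $H_i(\mu)$ depends only on $i$ and $\mu$, and
\begin{equation}\label{eq:G}
a_i=\frac{2m_i+1}{\sqrt{N+1}},\qquad G_i(\mu)=\frac{\sin((2m_i+1)\vartheta)}{(2m_i+1)\sin\vartheta},\qquad \sin^2\vartheta=\frac{\mu}{N+1}.
\end{equation}
We also put $a_1=N^{-1/2}$. Three vectors are associated with each height $\ell$:
\begin{itemize}
\item $v^\ell(x)$ is the table with $r_i+1$ entries on level $i$, in which the dummy is never marked.
\item $u^\ell(x)$ is the table with $r_i$ entries on level $i$, in which the dummy is marked on every level $i\ge2$.
\item $\sigma^\ell(x)$ is obtained from $u^\ell(x)$ by deleting all basis states with an entry $(0,*)$ and multiplying each remaining one by $\prod_{i=2}^\ell G_i(\mu_i)$. Here $\mu_i$ is the number of indices marked at level $i$, including the dummy.
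\end{itemize}
Let $u(x)=\bigotimes_{\ell=1}^{k-1}u^\ell(x)$ and $\sigma(x)=\bigotimes_{\ell=1}^{k-1}\sigma^\ell(x)$, with separate registers for different heights. Let $v_0(x)=\sigma(x)$. For $1\le\ell\le k-1$, let $v_\ell(x)$ be $\sigma(x)$ with the factor $\sigma^\ell(x)$ replaced by $v^\ell(x)$.

\paragraph{The walk.}
Define
\begin{equation}\label{eq:w}
V(x)=\frac1{\sqrt N}\sum_{j\in[N]}\ket j\big(\ket0-\ket{x_j}\big)\otimes\bigoplus_{\ell=0}^{k-1}v_\ell(x),\qquad w(x)=\sigma(x)\oplus V(x).
\end{equation}
Let $\Lambda$ be the orthogonal projector onto the span of $\{w(y):y\in D_N,\ C(y)=0\}$. It does not depend on the input. Put $\widetilde O_x=I\oplus(-O_x)$, where $O_x$ acts on the first two registers of $V$. One step of the walk is $W_x=\widetilde O_x(2\Lambda-I)$. Identifying $u(x)$ with $u(x)\oplus0$, we set
\begin{equation}\label{eq:b}
P_x=\frac1d\sum_{j=0}^{d-1}W_x^j,\qquad b(x)=\braket{u(x)|\sigma(x)}-\bra{u(x)}P_x\ket{w(x)}.
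\end{equation}

Algorithm~\ref{alg:two} computes $C(x)$ from the identity $C=b+C(1-b)$. It is defined together with a \emph{finder}, which solves Problem~\ref{problem:kdist}. The finder splits the current index set into $k+1$ parts whose sizes differ by at most one, and runs Algorithm~\ref{alg:two} on the complement of each part. If all answers are $0$, it reports ``none''. Otherwise it continues in a complement with answer $1$. Once at most $k$ indices remain, it reads them and reports the collision and its value, or ``none''. A $k$-collision must miss one of $k+1$ parts, so the finder is exact whenever Algorithm~\ref{alg:two} is.

\begin{algorithm}[htb]
\caption{Exact quantum algorithm for the decision version of Problem~\ref{problem:kdist}}\label{alg:two}
\KwIn{the oracle $O_x$ for $x\in D_N$.}
\KwOut{$C(x)$.}
\begin{enumerate}[1.]
\item If $N<N_0$, read all of $x$ and answer.
\item Form an encoding of $b(x)$ from Eq.~\eqref{eq:b}.
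\item Form an encoding of $C(x)(1-b(x))$ as follows.
\begin{enumerate}[(a)]
\item Prepare the uniform superposition of all $J\subseteq[N]$ with $|J|=\lceil\delta N\rceil$.
\item Run the finder coherently on the substring $x_J$.
\item If it returns a collision $K$ with value $z$, apply the circuit of\\ Lemma~\ref{lem:b}(iii) for $(K,z)$ to fresh ancillas. Otherwise flip a flag qubit.
\item Undo steps (b) and (a).
\end{enumerate}
\item Add the two encodings and apply Lemma~\ref{lem:calc}(iv).
\end{enumerate}
\end{algorithm}

\subsection{Parameters in the algorithms}\label{sec:par}
In Algorithm~\ref{alg:one}, let $T_1=N^{2/3}t^{1/3}$ and
\begin{equation}\label{eq:par1}
\tau=\lceil(N/t)^{1/6}\rceil,\qquad\theta=\frac{\pi}{4\tau+2},\qquad r=\lceil10T_1\rceil.
\end{equation}
In Algorithm~\ref{alg:two}, let $T=N^{\alpha_k}$, $\rho=T/N$ and
\begin{equation}\label{eq:par2}
r_i=\big\lceil N\rho^{\,2-2^{1-i}}\big\rceil\ \ (1\le i<k),\qquad m_i=\big\lfloor\beta\sqrt{N/r_{i-1}}\big\rfloor\ \ (2\le i<k),\qquad d=\lceil\kappa T\rceil.
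\end{equation}
The constants $\delta$, $\beta\in(0,1]$, $\kappa$ and $N_0$ depend only on $k$, and are chosen in this order in Sections~\ref{sec:error} and~\ref{sec:rec}. We have $r_{k-1}\le\cdots\le r_1=\lceil T\rceil=o(N)$ and $1-\alpha_k=1/(4-2^{2-k})$. Substitution gives, for $N$ large in terms of $\beta$,
\begin{equation}\label{eq:facts}
r_im_i\le2T,\qquad \frac N{\sqrt{r_{k-1}}}\le T,\qquad \beta^2\le a_i^2r_{i-1}\le9\beta^2\qquad(2\le i<k).
\end{equation}

\section{Analysis of the algorithms}
Section~\ref{sec:an1} treats Algorithm~\ref{alg:one}, and Sections~\ref{sec:extract}--\ref{sec:rec} treat Algorithm~\ref{alg:two}. In the latter, implied constants may depend on $k$, any further dependence is shown by a subscript, and $N$ is assumed large enough for Eq.~\eqref{eq:facts} to hold.

\subsection{Finding all colliding pairs}\label{sec:an1}
We count queries first. By Eq.~\eqref{eq:Phi} and Lemma~\ref{lem:calc}, $\Phi(Z(x))$ has an encoding with normalization $1$ and $O(r+\tau\sqrt{Nt})=O(T_1)$ queries. For a fixed set $Q$ with $|Q|\le2t$, the scalar $\ind[Q\subseteq Z(x)]$ has an $(O(\sqrt{Nt}),1)$-encoding: fill the cells of $Q$, apply $Y$, compare the output with $Q$, and uncompute. So $E(x)$ has an encoding with $O(\sqrt{Nt})$ queries and normalization $\sum_Q\|E_Q\|$. The next lemma shows that this sum is small enough.

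\begin{lemma}\label{lem:small}
With the parameters of Eq.~\eqref{eq:par1}, $\sum_{|Q|\le2t}\|E_Q\|\le1$.
\end{lemma}
\begin{proof}
Fix a set $Z$ with $|Z|\le2t$, and first apply $\Omega_Z$ to the untruncated state $\ket\Psi$. The operator $R_Z$ acts only on cells in $Z$. On states whose other cells are all $\ket s$, we have $|f|\le2t$, so $R_s$ agrees with $(2\ket s\bra s-I)^{\otimes N}$. By induction, the cells outside $Z$ stay in $\ket s$, and each cell in $Z$ undergoes its own Grover rotation by $2\theta$ in every round. Since $(2\tau+1)\theta=\pi/2$,
\[
\Omega_Z\ket\Psi=\bigotimes_{i\in Z}\ket1\otimes\bigotimes_{i\notin Z}\ket s.
\]
Thus Eq.~\eqref{eq:Phi} with $\Psi$ in place of $\Psi_r$ gives exactly $\ket Z$. All operators involved are contractions, so
\[
\big\|\ket Z-\Phi(Z)\big\|\le2\varepsilon,\qquad\text{where }\varepsilon=\big\|\ket\Psi-\ket{\Psi_r}\big\|.
\]

Here $\varepsilon^2$ is the probability that a binomial variable $B$ exceeds $r$, where $B$ has mean $N\sin^2\theta\le N/\tau^2\le T_1$. By Markov's inequality, $\varepsilon^2\le e^{-r}\,\mathbb E\,e^B\le e^{2T_1-r}\le e^{-8T_1}$.

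There are at most $(eN/2t)^{2t}$ sets $Q$, and each has $\|E_Q\|\le2^{2t}\cdot2\varepsilon$. The inequality $1+\ln y\le\frac32y^{2/3}$ at $y=N/t$ gives $(eN/t)^{2t}\le e^{3T_1}$. Therefore
\[
\sum_Q\|E_Q\|\le2\varepsilon\,(eN/t)^{2t}\le2e^{-T_1}\le1.\qedhere
\]
\end{proof}

By M\"obius inversion, $E(x)=\sum_{Q\subseteq Z(x)}E_Q=\ket{Z(x)}-\Phi(Z(x))$. Step 2 of Algorithm~\ref{alg:one} therefore works with an $(O(T_1),2)$-encoding of the basis vector $\ket{Z(x)}$, and it returns $Z(x)$ with certainty. Step 3 adds at most $2t=O(T_1)$ queries. This proves the upper bound in Theorem~\ref{thm:many}.

\subsection{Testing a partial collision without error}\label{sec:extract}
We want to remove a given partial collision from the table $v^\ell(x)$ and be left with a known vector. The obstacle is that the same value may occur at further, unknown indices, and these would influence the Grover searches. The colourings let us cancel this influence exactly.

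For a tuple $L=(c_1,\ldots,c_\ell)$ of distinct indices with $\ell\le k-1$, let $\chi^L$ be the colouring with $\chi^L(c_i)=i$ for $2\le i\le\ell$ and with colour $0$ everywhere else.

\begin{lemma}\label{lem:iso}
There is a vector $\ket{\omega_L}$ of norm $O(1)$ with the following property. For every set $Q\subseteq[N]$ with $|Q|\le k$ and every vector-valued function $\varphi$ of the restriction $\chi|_Q$,
\[
\big(\bra{\omega_L}\otimes I\big)\sum_{h,\chi}\sqrt{\Pr(h,\chi)}\ket{h,\chi}\otimes\varphi(\chi|_Q)=\varphi(\chi^L|_Q).
\]
\end{lemma}
\begin{proof}
By Lagrange interpolation there are reals $g_1,\ldots,g_{k+1}$, depending only on $k$, such that $\sum_hg_h\,\psi(p_h)=\psi(0)$ for every polynomial $\psi$ of degree at most $k$. Let $\mathcal E$ be the event that $\chi(c_i)=i$ for all $2\le i\le\ell$. Given $h$, it has probability $p_h^{\ell-1}$. Put
\[
\ket{\omega_L}=\sum_{h,\chi}\frac{(k+1)g_h}{p_h^{\ell-1}}\,\ind[\chi\in\mathcal E]\sqrt{\Pr(h,\chi)}\ket{h,\chi}.
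\]
The factor multiplying $\sqrt{\Pr(h,\chi)}$ is $O(1)$, hence so is the norm. The left-hand side of the claim equals $\sum_hg_h\,\mathbb E[\varphi(\chi|_Q)\mid h,\mathcal E]$. The conditional expectation is the value at $p_h$ of a single polynomial of degree at most $|Q|\le k$. At $0$, that polynomial gives colour $0$ to every index not fixed by $\mathcal E$, so its value there is $\varphi(\chi^L|_Q)$.
\end{proof}

Let $\Pi_z$ be the projector onto the basis states in which no entry has the value $z$.

\begin{lemma}\label{lem:extract}
For every such $L=(c_1,\ldots,c_\ell)$ and every $z\in[M]$, there is a matrix $A_{L,z}$, independent of $x$ and of norm $O_\beta(\sqrt{N/r_\ell})$, such that for all $x\in D_N$
\begin{equation}\label{eq:extract}
A_{L,z}\,v^\ell(x)=\ind[x_{c_1}=\cdots=x_{c_\ell}=z]\ \Pi_z\,\sigma^\ell(x).
\end{equation}
\end{lemma}
\begin{proof}
We define two maps on level $i$. If a list of $r_i+1$ entries has exactly one entry with value $z$, and that entry is $(c_i,z)$, then $\Delta_i$ deletes it and keeps the order of the others. Every other list is mapped to the zero vector. Each list in the image has $r_i+1$ preimages, so $\|\Delta_i\|=\sqrt{r_i+1}$. For $i\ge2$, the unitary $S_i$ exchanges the labels $(0,\bot)$ and $(c_i,\bot)$ in every entry, and $S_1=I$. Put
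\[
A_{L,z}=\ket\xi\bra{\omega_L}\otimes\bigotimes_{i=1}^\ell\frac{S_i\Delta_i}{(r_i+1)a_i},
\]
where the first factor acts on the colouring register of $z$ and the other colouring registers are left alone. By Eq.~\eqref{eq:facts},
\[
\|A_{L,z}\|=O(1)\cdot\sqrt{\frac N{r_1}}\ \prod_{i=2}^\ell\frac1\beta\sqrt{\frac{r_{i-1}}{r_i}}=O_\beta\big(\sqrt{N/r_\ell}\big).
\]

If $x_{c_i}\ne z$ for some $i$, then the entry $(c_i,z)$ never occurs, and both sides of Eq.~\eqref{eq:extract} vanish. Suppose now that $x_{c_i}=z$ for all $i$, and let $Q=\{c\in[N]:x_c=z\}$. We have $|Q|\le k$, and the marking rule consults $\chi_z$ only on $Q$. By Lemma~\ref{lem:iso}, we may compute the left-hand side as if $\chi_z=\chi^L$, with the colouring register of $z$ ending in $\ket\xi$. On the right-hand side, no entry has value $z$, so no index of $Q$ is marked at any level. There too the colouring register of $z$ factors out in the state $\ket\xi$.

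Fix the other colourings, and compare the two sides level by level.

On level $1$, the deleted entry has amplitude $a_1$ and can occupy $r_1+1$ positions, which cancels the denominator. Each remaining entry is in the state $N^{-1/2}\sum_{c\notin Q}\ket{c,x_c}$, as on the right-hand side.

On level $i\ge2$, let $\mathcal M'\subseteq[N]\setminus Q$ be the set marked by the remaining entries of level $i-1$. It is the same on both sides, because $S_{i-1}$ changes no values. Put $\mu=|\mathcal M'|+1$. On the left, the deleted entry $(c_{i-1},z)$ marks exactly one more index, namely $c_i$, since $\chi_z=\chi^L$. So the marked set is $\mathcal M'\cup\{c_i\}$, of size $\mu$. By Eq.~\eqref{eq:entry}, deleting $(c_i,z)$ contributes $(r_i+1)a_iG_i(\mu)$, which leaves $G_i(\mu)$ after division. Each remaining entry has its $\bot$-part supported on $(\{0\}\cup[N])\setminus(\mathcal M'\cup\{c_i\})$. After $S_i$ it is in the state
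\[
a_iG_i(\mu)\sum_{c\in\mathcal M'}\ket{c,x_c}+H_i(\mu)\sum_{c\in[N]\setminus\mathcal M'}\ket{c,\bot}.
\]
On the right, the marked set is $\mathcal M'\cup\{0\}$, also of size $\mu$. Removing the component $\ket{0,*}$ from Eq.~\eqref{eq:entry} gives the same state, and the definition of $\sigma^\ell$ supplies the same factor $G_i(\mu)$. Hence the two sides are equal.
\end{proof}

By Eq.~\eqref{eq:facts}, the unit vectors $u^\ell(x)$ and $v^\ell(x)$ have $(O(T),1)$-encodings. The vector $\sigma^\ell(x)$ is not normalized. We need its deviation from $u^\ell(x)$ to be small in the strong sense of having an encoding with small normalization.

\begin{lemma}\label{lem:norm}
On $D_N$, the vector $\sigma^\ell(x)$ has an $(O(T),1)$-encoding, and the scalar $1-\braket{u(x)|\sigma(x)}$ has an $(O(T),O(\beta^2))$-encoding.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:norm}.
\end{proof}

\subsection{Encoding the error when the collision is known}\label{sec:error}
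For a $k$-set $K\subseteq[N]$ and a value $z$, let $D_{K,z}$ be the set of $x\in D_N$ that equal $z$ on $K$.

\begin{lemma}\label{lem:b}
For every $\eta>0$ there are constants $\beta,\kappa,N_0$ such that for all $N\ge N_0$:
\begin{enumerate}[(i)]
\item $b(x)$ has an $(O_\eta(T),2k+2)$-encoding on $D_N$;
\item $b(y)=0$ for every $y\in D_N$ with $C(y)=0$;
\item for every $K$ and $z$, the scalar $1-b(x)$ has an $(O_\eta(T),\eta)$-encoding on $D_{K,z}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The vector $N^{-1/2}\sum_j\ket j(\ket0-\ket{x_j})$ has a $(1,2)$-encoding, and each $v_\ell(x)$ has an $(O(T),1)$-encoding. So $w(x)$ has an $(O(T),2k+1)$-encoding. The matrix $P_x$ has a $(d,1)$-encoding. Now use Eq.~\eqref{eq:b}.

(ii) The oracle $O_y$ negates $\ket j(\ket0-\ket{y_j})$, so $\widetilde O_y$ fixes $w(y)$. So does $2\Lambda-I$, by the definition of $\Lambda$. Hence $P_yw(y)=w(y)$, and $b(y)=\braket{u(y)|\sigma(y)}-\braket{u(y)|\sigma(y)}=0$.

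(iii) Let $K=\{c_1<\cdots<c_k\}$ and $x\in D_{K,z}$. Put $A_0=\Pi_z$. For $1\le\ell\le k-1$, let $A_\ell$ act as $A_{(c_1,\ldots,c_\ell),z}$ on the table of height $\ell$ and as $\Pi_z$ on the other tables. By Lemma~\ref{lem:extract},
\[
A_\ell\,v_\ell(y)=\ind[y_{c_1}=\cdots=y_{c_\ell}=z]\ \Pi_z\sigma(y)\qquad(0\le\ell\le k-1,\ y\in D_N).
\]
Define
\[
V'(x)=\sqrt N\sum_{\ell=0}^{k-1}\ket{c_{\ell+1}}\big(\ket0+\ket z\big)\otimes A_\ell^\dagger u(x),\qquad w'(x)=\Pi_zu(x)\oplus\big(-V'(x)\big),
\]
where $A_\ell^\dagger u(x)$ lies in the $\ell$-th summand of Eq.~\eqref{eq:w}. The vector $w'(x)$ is the image of $u(x)$ under a matrix that depends only on $K$ and $z$ and has norm $O_\beta(N/\sqrt{r_{k-1}})=O_\beta(T)$. So $w'(x)$ has an $(O(T),O_\beta(T))$-encoding on $D_{K,z}$.

Let $y\in D_N$ have $C(y)=0$. Since $(\bra0+\bra z)(\ket0-\ket{y_j})=\ind[y_j\ne z]$, we get
\[
\braket{V'(x)|V(y)}=\bra{u(x)}\Pi_z\ket{\sigma(y)}\sum_{\ell=0}^{k-1}\ind[y_{c_1}=\cdots=y_{c_\ell}=z,\ y_{c_{\ell+1}}\ne z].
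\]
The sum equals $1$, because $y$ differs from $z$ somewhere on $K$ and only the first such index contributes. Thus $w'(x)$ is orthogonal to every such $w(y)$, that is, $\Lambda w'(x)=0$. Moreover $O_x$ fixes $\ket c(\ket0+\ket z)$ for $c\in K$. Therefore
\[
W_xw'(x)=-\big(\Pi_zu(x)\oplus V'(x)\big),\qquad\text{so}\qquad(I-W_x)\,w'(x)=2\,\Pi_zu(x)\oplus0.
\]
Also $(I-W_x^\dagger)P_x=(W_x^{d-1}-W_x^{-1})/d$ by telescoping. Substituting both identities into Eq.~\eqref{eq:b}, and dropping the argument $x$, we obtain
\begin{equation}\label{eq:three}
1-b=\big(1-\braket{u|\sigma}\big)+\bra u(I-\Pi_z)P\ket w+\frac1{2d}\bra{w'}\big(W^{d-1}-W^{-1}\big)\ket w.
\end{equation}
We encode the three terms separately, each with $O(T+d)$ queries.

The first term has normalization $O(\beta^2)$ by Lemma~\ref{lem:norm}. The third has normalization $O_\beta(T/d)=O_\beta(1/\kappa)$.

For the second term, recall that $u(x)$ is prepared by putting the $(k-1)r_1$ indices of the first levels in uniform superposition, and then applying a circuit that does not change them. A value can occur on a level only if it occurs on the previous one, and $x$ equals $z$ only on $K$. So a basis state of $u(x)$ contains the value $z$ exactly when one of those indices lies in $K$. It follows that $(I-\Pi_z)u(x)$ is obtained by applying the same circuit to a fixed vector of norm at most $k\sqrt{r_1/N}$. The second term thus has normalization $O(\sqrt{r_1/N})=o(1)$.

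Choosing $\beta$ small, then $\kappa$ large, and then $N_0$ large makes each of the three normalizations at most $\eta/3$.
\end{proof}

\subsection{Removing the error by recursion}\label{sec:rec}
Let $\delta\in(0,1/2)$ be a constant to be fixed below. Apply Lemma~\ref{lem:b} with $\eta=(\delta/2)^k$, and enlarge $N_0$ so that $\delta N_0\ge2k$. We prove by induction on $N$ that Algorithm~\ref{alg:two} is exact and makes at most $c_0N^{\alpha_k}$ queries, for a constant $c_0\ge N_0$. This is clear for $N<N_0$.

Suppose that it holds for all lengths up to $n$. Each round of the finder makes $k+1$ calls and multiplies the number of indices by at most $1-1/(2k+2)$. Summing a geometric series, the finder makes at most $c_1c_0n^{\alpha_k}$ queries on length $n$, where $c_1$ depends only on $k$.

Now let $N\ge N_0$ and $n=\lceil\delta N\rceil\le2\delta N<N$, and consider step 3. For each $J$ the output of the finder is deterministic, so undoing the finder restores its workspace. The output is ``none'' unless $x$ has a $k$-collision $K$ and $K\subseteq J$. The probability of this inclusion is
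\[
p=\prod_{j=0}^{k-1}\frac{n-j}{N-j}\ge(\delta/2)^k=\eta,
\]
which does not depend on $K$. The amplitude of the all-zero state after step 3 is therefore exactly $p\,C(x)(1-b(x))/\eta$. This is an encoding of $C(x)(1-b(x))$ with normalization $\eta/p\le1$.

By Lemma~\ref{lem:b}(ii), $b(x)+C(x)(1-b(x))=C(x)$ on all of $D_N$. So step 4 works with an encoding of $C(x)$ whose normalization is at most $2k+3$, and it returns $C(x)$ with certainty. This normalization does not depend on $\delta$. The number of queries is thus at most
\[
c_2\big(c_3N^{\alpha_k}+c_1c_0(2\delta N)^{\alpha_k}\big),
\]
where $c_2$ depends only on $k$, and $c_3$ only on $k$ and $\delta$. Fix $\delta$ so that $c_1c_2(2\delta)^{\alpha_k}\le1/2$, and then put $c_0=\max(N_0,2c_2c_3)$. The count is at most $c_0N^{\alpha_k}$, which completes the induction. The finder now gives the upper bound in Theorem~\ref{thm:kdist}.

\subsection{Query lower bounds}\label{sec:lower}
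Let $Q_\epsilon$ denote quantum query complexity with worst-case error $\epsilon$. We use three known results.
\begin{itemize}
\item Rosmanis \cite{Ros}: let $g(y)\in\{0,1\}$ indicate whether $y\in[n]^n$ has a colliding pair, on the domain of strings with at most one such pair. Then $Q_{1/4}(g)=\Omega(n^{2/3})$.
\item Lee and Roland \cite[XOR Lemma]{LR}: for every partial function $g$ with Boolean output, every integer $t\ge1$ and every $\zeta\in[0,1]$, computing $g(y^1)\oplus\cdots\oplus g(y^t)$ with error $(1-\zeta^{t/2})/2$ takes at least $t\zeta\,Q_{1/4}(g)/8000$ queries.
\item Ambainis, Kokainis and Vihrovs \cite[Theorem 3]{AKV}: for fixed $k\ge3$ and $M\ge N$, bounded-error $k$-distinctness takes $\Omega(N^{\alpha_k})$ queries.
\end{itemize}

The proof of the last result uses only strings with no $k$-collision, and strings obtained from them by writing an unused value at $k$ positions. All of these lie in $D_N$. This gives the lower bound in Theorem~\ref{thm:kdist} for $k\ge3$, and \cite{Ros} gives it for $k=2$. The lower bound in Theorem~\ref{thm:many} is the following lemma.

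\begin{lemma}\label{lem:lower}
Suppose that a $q$-query algorithm decides with certainty whether $x$ has a colliding pair, for all $x$ whose colliding pairs are disjoint and at most $t\le N/2$ in number. Then $q=\Omega(N^{2/3}t^{1/3})$.
\end{lemma}
\begin{proof}
Let $n=\lfloor N/t\rfloor\ge2$, and let $y^1,\ldots,y^t$ be inputs to the function $g$ of \cite{Ros}. Choose $J\subseteq[t]$ by including each element independently with probability $2/3$. Form $x\in[N]^N$ from $t$ blocks followed by the values $tn+1,\ldots,N$. Block $j$ is $y^j$ if $j\in J$ and $(1,\ldots,n)$ otherwise, in both cases with $(j-1)n$ added to every value. Then $x$ satisfies the hypothesis, and a query to $x$ costs $O(1)$ queries to the $y^j$.

Run the algorithm on $x$. If it finds no collision, output the sign $(-1)^{t-|J|}$. Otherwise output a uniformly random sign. The expected output is
\[
\prod_{j=1}^t\Big(\frac23\big(1-g(y^j)\big)-\frac13\Big)=3^{-t}\,(-1)^{g(y^1)+\cdots+g(y^t)}.
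\]
We have thus computed the parity with error $(1-3^{-t})/2$ on every input. The XOR lemma with $\zeta=1/9$ gives $q=\Omega(tn^{2/3})=\Omega(N^{2/3}t^{1/3})$.
\end{proof}

\section{Conclusion and future work}
We have shown that element distinctness with at most $t$ colliding pairs has exact quantum query complexity $\Theta(N^{2/3}t^{1/3})$. This joins the $\Theta(N^{2/3})$ bound of \cite{LL} to the linear bound for the problem without a promise. We have also shown that a unique $k$-collision can be found with certainty at the optimal bounded-error cost.

Two questions remain. For $k\ge3$ and up to $t\le N/k$ many $k$-collisions, the argument of Lemma~\ref{lem:lower} gives a lower bound of $\Omega(N^{\alpha_k}t^{1-\alpha_k})$, and we have not proved a matching upper bound for $t>1$. Also, we do not know efficient circuits for the correction vectors $E_Q$ or the projector $\Lambda$, so it is open whether the algorithms can be made efficient in time.

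\begin{thebibliography}{99}
\bibitem{Amb} A. Ambainis. Quantum walk algorithm for element distinctness. \emph{SIAM J. Comput.} 37(1):210--239, 2007.
\bibitem{AS} S. Aaronson and Y. Shi. Quantum lower bounds for the collision and the element distinctness problems. \emph{J. ACM} 51(4):595--605, 2004.
\bibitem{Bel12} A. Belovs. Learning-graph-based quantum algorithm for $k$-distinctness. FOCS 2012. arXiv:1205.1534.
\bibitem{Bel26} A. Belovs. Tight quantum lower bound for $k$-distinctness. arXiv:2604.05133, 2026.
\bibitem{AKV} A. Ambainis, M. Kokainis and J. Vihrovs. Elementary proofs of quantum lower bounds for element distinctness, $k$-sum and $k$-distinctness. arXiv:2610.32693, 2026.
\bibitem{LL} G. Li and L. Li. Optimal exact quantum algorithm for the promised element distinctness problem. arXiv:2211.05443, 2022.
\bibitem{Por} R. Portugal. Element distinctness revisited. arXiv:1711.11336, 2017.
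\bibitem{LLtri} G. Li and L. Li. Derandomization of quantum algorithm for triangle finding. arXiv:2309.13268, 2023.
\bibitem{BLSS} X. Bonnetain, J. Loyer, A. Schrottenloher and Y. Shen. A tight quantum algorithm for multiple collision search. arXiv:2509.13909, 2025.
\bibitem{ACG} S. Arunachalam, Y. Chen and A. S. Gilani. Quantum query complexity beyond the worst case. arXiv:2609.35580, 2026.
\bibitem{ST} A. A. Sherstov and J. Thaler. Vanishing-error approximate degree and QMA complexity. arXiv:1909.07498, 2019.
\bibitem{BL} A. Belovs and T. Lee. Quantum algorithm for $k$-distinctness with prior knowledge on the input. arXiv:1108.3022, 2011.
\bibitem{JZ} S. Jeffery and S. Zur. Multidimensional quantum walks, with application to $k$-distinctness. STOC 2023.
\bibitem{HSTX} A. Hosoyamada, Y. Sasaki, S. Tani and K. Xagawa. Quantum algorithm for the multicollision problem. arXiv:1911.02822, 2019.
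\bibitem{Rei} B. W. Reichardt. Reflections for quantum query algorithms. SODA 2011.
\bibitem{BJY} A. Belovs, S. Jeffery and D. Yolcu. Taming quantum time complexity. arXiv:2311.15873, 2023.
\bibitem{Cao} C. Cao. Mid-circuit measurements and feedforward implement every unitary exactly in constant depth. arXiv:2610.06551, 2026.
\bibitem{CKMPS} G. Chiruvella, C. Kayal, R. Mittal, M. Paraashar and N. Saurabh. Exact quantum algorithms for composed Boolean functions. arXiv:2611.16412, 2026.
\bibitem{LR} T. Lee and J. Roland. A strong direct product theorem for quantum query complexity. arXiv:1104.4468, 2011.
\bibitem{GSLW} A. Gily\'en, Y. Su, G. H. Low and N. Wiebe. Quantum singular value transformation and beyond: exponential improvements for quantum matrix arithmetics. STOC 2019.
\bibitem{BHMT} G. Brassard, P. H{\o}yer, M. Mosca and A. Tapp. Quantum amplitude amplification and estimation. \emph{Contemp. Math.} 305:53--74, 2002.
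\bibitem{GW} M. de Graaf and R. de Wolf. On quantum versions of the Yao principle. STACS 2002.
\bibitem{Ros} A. Rosmanis. Quantum adversary lower bound for element distinctness with small range. arXiv:1401.3826, 2014.
\end{thebibliography}

\begin{appendices}
\section{Proof of Lemma~\ref{lem:norm}}\label{app:norm}
Fix a level $i\ge2$ and abbreviate $m=m_i$, $a=a_i$. Let $\hat\mu$ be the diagonal operator, on the colouring registers and level $i-1$, whose eigenvalue is the number of indices marked at level $i$, including the dummy. Put $G=G_i(\hat\mu)$. Let $J_i$ be the isometry that appends level $i$ as in the definition of $u^i$. It has an $(O(T),1)$-encoding by Eq.~\eqref{eq:facts}. Let $\Pi_*$ project onto the states with no entry $(0,*)$ on level $i$. Then $u^1=\sigma^1$ and
\begin{equation}\label{eq:step}
u^i=J_iu^{i-1},\qquad\sigma^i=\Pi_*J_i\,G\,\sigma^{i-1}.
\end{equation}

\paragraph{Encoding $G$.}
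By Eq.~\eqref{eq:G},
\[
G_i(\mu)=\frac1{2m+1}\sum_{j=-m}^m\cos(2j\vartheta).
\]
The number $\cos(2j\vartheta)$ is the overlap of the uniform superposition with its image under $|j|$ Grover iterations. So $G$ has an $(O(m),1)$-encoding. With Eq.~\eqref{eq:step}, this proves the first claim of the lemma.

\paragraph{Encoding $I-G$.}
Write $\hat\mu=I+\sum_{j=1}^{r_{i-1}}\hat\mu_j$ as follows. If entry $j$ is the first entry of level $i-1$ with its value, then $\hat\mu_j$ counts the marked indices of $[N]$ with that value. Otherwise $\hat\mu_j$ is $0$. Each value occurs at most $k$ times in $x\in D_N$. By Lemma~\ref{lem:all}, the number $\hat\mu_j\in\{0,\ldots,k\}$ can therefore be computed exactly with $O(\sqrt N)$ queries. Hence $\hat\mu/(N+1)$ has an $(O(\sqrt N),\lambda)$-encoding, with $\lambda=(kr_{i-1}+1)/(N+1)$.

As a function of $\sin^2\vartheta$, the expression $G_i(\mu)$ is a polynomial of degree $m$. It equals $1$ at $\vartheta=0$ and vanishes at $\vartheta=j\pi/(2m+1)$ for $j=1,\ldots,m$. Thus
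\[
G=\prod_{j=1}^m\Big(I-\frac{\hat\mu/(N+1)}{\sin^2(j\pi/(2m+1))}\Big).
\]
Expand the product, cancel the constant term against $I$, and use $\sin(j\pi/(2m+1))\ge2j/(2m+1)$. By Lemma~\ref{lem:calc}, $I-G$ has an encoding with $O(m\sqrt N)$ queries and normalization at most
\[
\prod_{j=1}^m\Big(1+\frac{\lambda(2m+1)^2}{4j^2}\Big)-1\le\exp\Big(\frac{\pi^2}{24}(kr_{i-1}+1)a^2\Big)-1=O(\beta^2).
\]
The last step uses Eq.~\eqref{eq:facts}, which also gives $m\sqrt N\le N/\sqrt{r_{k-1}}\le T$.

\paragraph{The overlap.}
Each of the $r_i$ entries appended by $J_i$ has amplitude $aG$ on $\ket{0,*}$, so $J_i^\dagger\Pi_*J_i=(I-a^2G^2)^{r_i}$. By Eq.~\eqref{eq:step},
\[
\braket{u^{i-1}|\sigma^{i-1}}-\braket{u^i|\sigma^i}=\bra{u^{i-1}}\Big[(I-G)+G\big(I-(I-a^2G^2)^{r_i}\big)\Big]\ket{\sigma^{i-1}}.
\]
By the binomial expansion and the encoding of $G$, the second summand in the brackets has an encoding with $O(r_im)=O(T)$ queries and normalization $(1+a^2)^{r_i}-1$. This is at most $e^{9\beta^2}-1$, because $r_i\le r_{i-1}$. The displayed difference therefore has an $(O(T),O(\beta^2))$-encoding. Summing over $i=2,\ldots,\ell$ shows that $1-\nu_\ell$ has one too, where $\nu_\ell=\braket{u^\ell|\sigma^\ell}$. Finally, each $\nu_\ell$ has an $(O(T),1)$-encoding, and
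\[
1-\braket{u|\sigma}=1-\prod_{\ell=1}^{k-1}\nu_\ell=\sum_{\ell=1}^{k-1}(1-\nu_\ell)\prod_{j<\ell}\nu_j.
\]
The second claim follows from Lemma~\ref{lem:calc}. \hfill$\square$
\end{appendices}

\end{document}
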